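# Optimal spin squeezing bounds on distillable entanglement for two mode systems of identical bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin squeezing of bosons in two modes implies mode entanglement, provided separable states obey the local particle number super-selection rule (SSR). Here we determine how much entanglement it implies. Every state of $N$ bosons, pure or mixed, has distillable entanglement at least $\ln[(N+1)/(64(\langle S_x^2\rangle+1))]$. Strong squeezing therefore certifies one further ebit per 3 dB, and this rate is optimal. We find the least distillable entanglement compatible with a given variance and contrast, up to a universal additive constant, for each of the three principal orientations of the modes and for the least favourable choice of modes. In the last case the certified amount peaks at $\frac13\ln N+O(1)$, well before the Heisenberg limit. For fluctuating $N$, and with no SSR assumed, we obtain a tight trade-off between distillable entanglement and the entropy of the total boson number.

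**Contents**

1. Introduction
2. Distillable entanglement and the SSR
3. Spin squeezing requires distillable entanglement
4. Other spin components and other modes
5. Tests without the SSR
6. Experimental considerations
7. Conclusions

## 1. Introduction

Spin squeezing [1, 2] improves interferometers and gives accessible tests for entanglement in cold atomic gases. For two modes $A,B$ with annihilation operators $a,b$, the spin components are
$$S_x=\frac{b^\dagger a+a^\dagger b}{2},\qquad S_y=\frac{b^\dagger a-a^\dagger b}{2i},\qquad S_z=\frac{b^\dagger b-a^\dagger a}{2}.$$
Dalton et al [3] proved that the inequality
$$\langle\Delta S_x^2\rangle<\tfrac12|\langle S_z\rangle|,\tag{1}$$
or its analogue for another pair of components, excludes every separable state whose factors obey the local SSR. The test was later extended to many modes [4] and to steering [5].

These results are qualitative. They also concern a weak form of entanglement, because a state that is entangled under the local SSR can be separable in the ordinary sense [6].

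Quantitative results exist for other measures and other sub-systems. Cramer et al [7] bounded an SSR-restricted measure in optical lattices. Fadel et al [8] and Mathé et al [9] used spin squeezing to bound the best separable approximation, a measure that never exceeds one, and [8] also bounds the generalized robustness. Yang et al [10] showed that pure symmetric states with squeezing parameter $\xi$ have smooth max-entropy $\Omega(\log(1/\xi))$ between two halves of the particles. That result concerns the cost of preparing a pure state and does not bound what can be distilled from a mixed one.

For modes, entanglement at fixed $N$ is known to be related to phase asymmetry [11], which can be bounded using the distribution of a phase measurement [12]. There are also qualitative tests involving number fluctuations [13, 14], and tests for entanglement that survives every change of modes [15].

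In this paper we bound the *distillable* mode entanglement of arbitrary mixed states directly from spin squeezing data, and show that the bounds are optimal up to additive constants. To our knowledge no such bound was previously available.

The large anti-squeezed variance does not by itself give the result. A NOON state has the largest possible variance of $S_z$ and only one ebit. Moreover, mixed states can have large number fluctuations and no entanglement.

## 2. Distillable entanglement and the SSR

Until Section 5 the boson number $N\ge1$ is fixed. We write
$$j=N/2,\qquad\lambda=j(j+1),\qquad R_m=\sqrt{\lambda-m^2},\qquad\ell_m=\sqrt{\lambda-m(m+1)}.$$
Entropies $H$ and relative entropies $D$ use natural logarithms, so one ebit is $\ln2$. We put $\ln_+x=\max(\ln x,0)$. The symbol $c$ denotes a universal constant that may change between lines, and $O(1)$ denotes a term bounded in modulus by such a constant.

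A unit vector $\mathbf n$ specifies a pair of modes with population difference $2S_n$. Let $|m\rangle$ be the eigenstates of $S_n$, which are the Fock states of these modes. Put $P_m=\langle m|\rho|m\rangle$ and $\rho^{(n)}=\sum_mP_m|m\rangle\langle m|$. The distillable entanglement between the two modes is
$$E_n(\rho)=H(\rho^{(n)})-H(\rho)=\min_{\sigma\ \mathrm{diagonal}}D(\rho\|\sigma).\tag{2}$$
This known formula follows from two results. The hashing inequality bounds distillable entanglement below by $H(\rho_B)-H(\rho)$ [16], and here $H(\rho_B)=H(\rho^{(n)})$. The relative entropy to any separable state, such as $\rho^{(n)}$, bounds it above [17].

The rate (2) is also attainable with operations that obey the SSR, by the many-copy argument of [18, 19]. Measuring the total local number on $\nu$ copies lowers the hashing bound by at most $\ln(\nu N+1)$ on average. Each party then works within a single number sector.

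By (2), $E_n$ is convex and is at most the Shannon entropy of $S_n$. We will use the standard bounds
$$H(X)\le1+\ln(1+\langle X\rangle),\qquad H(X)\le\tfrac12\ln\big[2\pi e(\operatorname{Var}X+\tfrac1{12})\big]\tag{3}$$
for an integer variable $X$, which must be non-negative in the first.

Our lower bounds start from two inequalities. Let $g$ be a positive definite operator, and put $G_m=\langle m|g|m\rangle$ and $t=\operatorname{Tr}\rho g^{-1}$. Monotonicity of relative entropy gives $D(\rho\|g)\ge\sum_mP_m\ln(P_m/G_m)$. Together with Jensen's inequality this yields
$$E_n\ge\operatorname{Tr}\rho\ln g-\sum_mP_m\ln G_m\ge-\sum_mP_m\ln(tG_m).\tag{4}$$
This step is familiar from proofs of entropic uncertainty relations [20]. Also, for any projector $\Pi$,
$$\operatorname{Tr}\rho\Pi=\operatorname{Tr}\big[g^{-1/2}\rho g^{-1/2}\,g^{1/2}\Pi g^{1/2}\big]\le t\,\|\Pi g\Pi\|.\tag{5}$$
We take $g$ to be a Lorentzian function of the squeezed component. Then (4) is strong unless the state concentrates on the few Fock states where $G_m$ is large, and (5) rules out that concentration.

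## 3. Spin squeezing requires distillable entanglement

**Theorem 1.** *Every $N$ boson state with $\langle S_x^2\rangle\le V$ satisfies*
$$E_z\ge\ln\frac{N+1}{64(V+1)}.\tag{6}$$
*If $V\le N/4$ and $|\langle S_y\rangle|\ge Cj$ with $C\ge0$, then also*
$$E_z\ge\ln\frac{N+1}{100(V+1)}+\frac C2\ln(V+1),\tag{7}$$
$$E_z\ge\frac14\Big(1-\frac{4V}{N}\Big)^2.\tag{8}$$

When $x$ is perpendicular to the mean spin, $V$ can be taken to be the variance. Then (1) implies $V<N/4$, and (8) gives distillable entanglement for arbitrarily weak squeezing. For $V\gg1$, (6) gives about $\log_2(1/\zeta^2)-4$ ebits, where $\zeta^2=4V/N$.

### 3.1 An inequality for the rotation matrix

Fix $k$ and $0<\theta<\pi$, and let $d_m=d^j_{mk}(\theta)=\langle m|e^{-i\theta S_y}|k\rangle$. Define
$$\mu=m-k\cos\theta,\qquad r=R_k\sin\theta,\qquad y=\sin\theta\,\partial_\theta d_m,$$
$$q=r^2-\mu^2=\lambda\sin^2\theta-k^2-m^2+2km\cos\theta,$$
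$$U=y^2+yd_m\cos\theta+qd_m^2.$$
We claim that
$$|\mu|\,d_m^2\le U\le\frac{\sin\theta}{\sqrt2}\min(R_k,R_m).\tag{9}$$

Put $\alpha_m=\ell_m\sin\theta$ and $h_m=k-m\cos\theta$. The eigenvalue equation for $S_z\cos\theta+S_x\sin\theta$ and the definition of $y$ give
$$\alpha_md_{m+1}=h_md_m+y,\qquad\alpha_{m-1}d_{m-1}=h_md_m-y.$$
Consider the Turán-type form (compare [21])
$$T_m=\alpha_m^2(d_m^2+d_{m+1}^2)-(h_m+h_{m+1})\alpha_md_md_{m+1}.$$
Substitution gives $T_m=U-\mu d_m^2$ and $T_{m-1}=U+\mu d_m^2$. Since $T_j=0$, it follows that
$$T_m=2\sum_{l>m}(l-k\cos\theta)\,d_l^2.$$
The distribution $d_l^2$ has mean $k\cos\theta$ and variance $r^2/2$. Hence $0\le T_m\le r/\sqrt2$ for every $m$, and so $|\mu|d_m^2\le U\le r/\sqrt2$. As $U$ is symmetric in $k$ and $m$, (9) follows.

At $\theta=\pi/2$ we obtain in particular
$$(R_m^2-k^2)\,d^j_{mk}(\pi/2)^2\le R_m/\sqrt2.\tag{10}$$

### 3.2 Strong squeezing

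Bounds (6) and (7) are trivial for $N\le63$, and by continuity we may assume $V>0$. Suppose first that $N\ge64$ is even. Take $g=(V+S_x^2)^{-1}$, so that $t\le2V$, and write $K=\sqrt V$.

*Matrix elements of $g$.* Consider one of the vectors $(|m\rangle\pm|-m\rangle)/\sqrt2$ with $m\ge1$, or the vector $|0\rangle$, and put $R=R_m$. This vector is an eigenvector of $e^{i\pi S_x}$. Its $S_x$ distribution is therefore supported on one parity class of $k$, where it is at most $2d^j_{mk}(\pi/2)^2$.

On either class,
$$\sum_k\frac2{V+k^2}\le Z:=\frac\pi K\coth\frac{\pi K}2 .$$
In this infinite sum the terms with $|k|\ge R$ contribute at least $2\int_{R+2}^\infty(x+K)^{-2}dx=2/(R+2+K)$. By (10), the expectation of $g$ in our vector satisfies
$$(R^2+V)\langle g\rangle-1=\Big\langle\frac{R^2-S_x^2}{V+S_x^2}\Big\rangle\le\frac{RZ}{\sqrt2}-\frac{\sqrt2R}{R+2+K}.$$
Using $1-1/x\le x-1$, $R\ge\sqrt j>5$ and $KZ>1$, we have
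$$1-\frac{\sqrt2R}{R+2+K}\le\frac{K+2-(\sqrt2-1)R}{\sqrt2R}\le\frac{VZ}{\sqrt2R}.$$
Thus $\langle g\rangle\le Z/(\sqrt2R)$. Since $\coth^2x\le1+x^{-2}$,
$$t\langle g\rangle\le\beta/R_m,\qquad\beta^2=2\pi^2V+8.\tag{11}$$
Averaging over the two signs gives $tG_m\le\beta/R_m$. With $\hat R=(\lambda-S_z^2)^{1/2}$, inequality (4) becomes
$$E_z\ge\langle\ln\hat R\rangle-\ln\beta,\tag{12}$$
where expectations are again taken in $\rho$.

*Probability near the poles.* The operator $g$ commutes with $e^{i\pi S_x}$ and $e^{i\pi S_z}$. The vectors above with labels $m$ and $m-1$ have distinct pairs of eigenvalues for these two symmetries, so the compression of $g$ to their span is diagonal. From (5) and (11),
$$\operatorname{Prob}\big(|S_z|\in\{m,m-1\}\big)\le\beta/R_m\qquad(1\le m\le j).$$

Let $\sqrt j\le x<\sqrt\lambda$ and $M=\sqrt{\lambda-x^2}$. The event $\hat R\le x$ is covered by the pairs with $m=j,j-2,\dots$ and $m\ge M$. For the first pair, $1/R_j\le R_j/M$. For the others, $R_m^2-R_{m+2}^2=4m+4$ gives $1/R_m\le(R_m-R_{m+2})/(2M)$. The sum telescopes, and
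$$\operatorname{Prob}(\hat R\le x)\le\frac{\beta(x+\sqrt j)}{2\sqrt{\lambda-x^2}}.$$

Set $\kappa=(1+e^{-2})/2$, $s=(1+\kappa^2\beta^2)^{-1/2}$ and $x_*=s\sqrt\lambda$. If $x_*\ge\sqrt j$, then $\ln z-1\le e^{-2}z$ gives
$$\Big\langle\ln_+\frac{x_*}{\hat R}\Big\rangle=\int_{\sqrt j}^{x_*}\operatorname{Prob}(\hat R\le x)\frac{dx}x\le\beta\,\frac{x_*-\sqrt j+\sqrt j\ln(x_*/\sqrt j)}{2\sqrt{\lambda-x_*^2}}\le\frac{\kappa\beta s}{\sqrt{1-s^2}}=1 .$$
If $x_*<\sqrt j$, the left side vanishes. Furthermore,
$$2e\beta/s\le2e\kappa\beta^2+e/\kappa\le61V+30.$$
Inserting these estimates in (12), we find
$$E_z\ge\ln\frac{2\sqrt\lambda}{61V+30}+\Big\langle\ln_+\frac{\hat R}{x_*}\Big\rangle.\tag{13}$$

*The mean spin.* By concavity, $\ln_+(z/s)\ge(z-s)\ln(1/s)$ for $0<z\le1$. Also
$$Cj\le|\langle S_y\rangle|\le\sum_mP_m\frac{\ell_m+\ell_{m-1}}2\le\langle\hat R\rangle .$$
Now $s^{-2}\ge3(V+1)$, $s\ln(1/s)\le1/e$ and $j/\sqrt\lambda\ge1-1/N$. For $V\le N$ the last term of (13) is therefore at least
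$$\frac C2\Big(1-\frac1N\Big)\ln[3(V+1)]-\frac1e\ge\frac C2\ln(V+1)-\frac1e.\tag{14}$$

*Odd $N$.* For odd $N\ge65$, remove one boson by the channel $\rho\mapsto(a\rho a^\dagger+b\rho b^\dagger)/N$. It maps diagonal states to diagonal states, so it cannot increase (2). It preserves $\langle S_y\rangle/j$, and it replaces $\langle S_x^2\rangle$ by $(1-2/N)\langle S_x^2\rangle+1/4$. We may thus apply (13) and (14) with $N-1$ and $V+1/4$.

For either parity, the numerator in (13) is then at least $\frac{61}{64}(N+1)$ and the denominator is at most $61(V+1)$. This proves (6). Since $64e^{1/e}<100$, it also proves (7).

### 3.3 Weak squeezing

In the state $|m\rangle$, the variable $X=S_x^2$ has
$$\langle X\rangle=R_m^2/2\ge N/4,\qquad\langle X^2\rangle=(3R_m^4-2\lambda+5m^2)/8\le3\langle X\rangle^2.$$
Take $g=e^{-4\tau X/N}$ with $\tau\ge0$. The function $\varphi(x)=(1-e^{-4\tau x/N})/x$ is convex and non-increasing. Jensen's inequality for the distribution weighted by $X$ gives
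$$1-G_m=\langle X\varphi(X)\rangle\ge\langle X\rangle\,\varphi(3\langle X\rangle)\ge(1-e^{-3\tau})/3.$$
The second derivative of $\ln[(2+e^{-3\tau})/3]$ is at most $2$, so $\ln G_m\le-\tau+\tau^2$. The first inequality in (4) now gives $E_z\ge\tau(1-4V/N)-\tau^2$. Optimising over $\tau$ proves (8). ∎

## 4. Other spin components and other modes

### 4.1 Arbitrary axes

At the cost of a larger constant, the squeezed component may have any direction and any mean.

**Theorem 2.** *Let $0<\theta<\pi$ be the angle between unit vectors $\mathbf u$ and $\mathbf n$. Every $N$ boson state satisfies*
$$E_n\ge\ln\frac{\sin\theta\,\sqrt{\lambda-\langle S_u\rangle^2}}{\langle\Delta S_u^2\rangle+1}-c.\tag{15}$$

In particular,
$$E_z\ge\ln\frac{|\langle S_z\rangle|}{\langle\Delta S_x^2\rangle+1}-c,$$
which is a quantitative form of test (1) itself.

The proof needs the following estimate, in the notation of Section 3.1:
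$$(1+|q|+|\mu|)\,d_m^4\le c.\tag{16}$$
Krasikov [22] proved a closely related bound for Jacobi polynomials in the oscillatory region, and other uniform bounds are given in [23, 24]. We also need the turning points and the forbidden region, so we derive (16) by a Liouville–Green energy argument.

*Proof of (16).* Put $\cos\theta=\tanh\eta$ and $\psi(\eta)=d^j_{mk}(\theta)$. Then $\psi'=-y$, and the differential equation of the rotation matrix reads $\psi''+q\psi=0$. Here
$$q=q_0-\lambda(\tanh\eta-km/\lambda)^2,\qquad q_0=R_k^2R_m^2/\lambda\ge1/3.$$

As a polynomial in $\tanh\eta$, $q$ has both roots $x_\pm$ in $[-1,1]$. On the interval $I$ where $q>0$,
$$q=\lambda\,\frac{(\sinh\eta-x_-\cosh\eta)(x_+\cosh\eta-\sinh\eta)}{\cosh^2\eta}.$$
Each bracket $h$ has $(\ln h)''=(x_\pm^2-1)/h^2\le0$, and $1/\cosh^2\eta$ is also log-concave. Hence $f=q^{-1/2}$ is log-convex on $I$.

The energy $F=\psi'^2+q\psi^2$ obeys $F'=q'\psi^2$ and vanishes as $\eta\to\pm\infty$. It is therefore non-negative and decreases away from the point $\eta_0$ where $q=q_0$.

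At $\eta_0$ we have $\sin^2\theta\le(R_k^2+R_m^2)/\lambda$, so (9) gives $U\le\sqrt{q_0}$. At that point,
$$F\le U+|\psi\psi'|\le\sqrt{q_0}+\frac F{2\sqrt{q_0}},$$
and $q_0\ge1/3$ yields $fF\le8$.

We treat $\eta\ge\eta_0$, the other side being identical. By log-convexity, $f'$ increases from zero without bound on $I$. Let $\eta_1$ be the point where $f'=1$.

On $[\eta_0,\eta_1]$, the function $W=fF-f'\psi\psi'$ satisfies
$$W\ge fF/2\ge|\psi\psi'|,\qquad W'=-f''\psi\psi'\le f''W.$$
Hence $W\le8e$ and $fF\le B:=16e$. This bounds both $q\psi^4$ and $|\psi\psi'|$ on that interval.

For $\eta\ge\eta_1$ in $I$, put $f_1=f(\eta_1)$ and $w=(\eta-\eta_1)/f_1$. Since $\psi'^2\le F(\eta_1)\le B/f_1$ and $\psi(\eta_1)^2\le Bf_1$, we have $\psi^2\le Bf_1(1+w)^2$. Log-convexity gives $f\ge f_1e^w$. Therefore
$$\sqrt q\,\psi^2\le2B,\qquad\int_{\eta_1}^\infty\max(q,0)\,\psi^2\,d\eta\le\tfrac54B.$$

Now $(\psi\psi')'\ge-\max(q,0)\psi^2$, while $|\psi\psi'|\le B/2$ at $\eta_1$ and $\psi\psi'\to0$ at infinity. Integrating from each end gives $|\psi\psi'|\le2B$ for all $\eta\ge\eta_1$. Where $q\le0$, the inequality $F\ge0$ gives $|q|\psi^4\le(\psi\psi')^2$.

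Thus $|q|\psi^4$ and $|\psi\psi'|$ are bounded everywhere. Finally, (9) and $\psi^2\le1$ give
$$|\mu|\psi^4\le U\psi^2\le(\psi\psi')^2+|\psi\psi'|+|q|\psi^4,$$
which proves (16).

*Proof of Theorem 2.* Let $\Phi(x)=x\ln_+x$, which is convex and non-decreasing, and let $\tau=\big||\mu|-r\big|$. Considering $|\mu|\ge r/2$ and $|\mu|<r/2$ separately shows that $r(1+\tau)\le2(1+|q|+|\mu|)$. At most four values of $m$ have $\tau$ in any interval $[i,i+1)$. Hence (16) implies, for every $z>0$,
$$\sum_m\Phi(zd_m^2)\le4\int_0^\infty\Phi\Big(\frac{cz}{\sqrt{r\tau}}\Big)d\tau=\frac{8c^2z^2}{R_k\sin\theta}.\tag{17}$$

Put $k_0=\langle S_u\rangle$ and $K^2=\langle\Delta S_u^2\rangle+1$. Let $g$ be the function of $S_u$ with eigenvalues
$$g_k=\frac K{K^2+(k-k_0)^2}.$$
Then $t\le2K$, $\sum_kg_k\le\pi+1$ and $G_m=\sum_kg_k\,d^j_{mk}(\theta)^2$. We also have
$$\sum_kg_k/R_k\le c/R_{k_0}.\tag{18}$$

To verify (18), let $J=j+\frac12$ and $\delta_k=J-|k|$, so that $J\delta_k/2\le R_k^2\le2J\delta_k$. The terms with $\delta_k\ge\delta_{k_0}/2$ contribute at most $c/R_{k_0}$. The remaining terms have $g_k\le1/(2|k-k_0|)\le1/\delta_{k_0}$, and their values of $1/R_k$ sum to at most $c\sqrt{\delta_{k_0}/J}$.

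Convexity of $\Phi$, with (17) and (18), gives $\sum_m\Phi(zG_m)\le cz^2/(R_{k_0}\sin\theta)$. By (5), $P_m\le tG_m$. Hence (4) yields
$$E_n\ge\ln\frac zt-\frac tz\sum_m\Phi(zG_m)\ge\ln\frac zt-\frac{c\,tz}{R_{k_0}\sin\theta}.$$
The choice $z=R_{k_0}\sin\theta/t$ proves (15). ∎

### 4.2 Optimal bounds from variance and contrast

Let $\mathbf u\perp\mathbf v$, $0\le V\le N/4$ and $C\ge0$. Consider the $N$ boson states with
$$\langle S_u^2\rangle\le V,\qquad\langle S_v\rangle\ge Cj,\tag{19}$$
and assume that at least one exists. These are the data in the Wineland parameter $\xi^2=4V/(NC^2)$ [2]. Define
$$L=\ln\frac{N+1}{V+1},\qquad\varepsilon=1-\frac{CN}{N+2}.$$

**Theorem 3.** *The minimum of $E_n$ over the states (19) is as follows.*

| Mode axis | Least distillable entanglement |
|---|---|
| (i) $\mathbf n=\mathbf v$, as in test (1) | $L+O(1)$ |
| (ii) $\mathbf n\perp\mathbf u,\mathbf v$ (phase squeezing) | $L+\frac C2\ln(V+1)+O(1)$ |
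| (iii) $\mathbf n=\mathbf u$ (number squeezing) | $\frac12\ln(1/\varepsilon)+O(1)$ |
| (iv) minimum also over all $\mathbf n$ | $\min\{L,\frac12\ln(1/\varepsilon)\}+O(1)$ |

*Lower bounds.* Cases (i) and (ii) are (6) and (7).

For the other cases we use Hall's argument [12]. The spin coherent state measurement returns a unit vector $\boldsymbol\omega$ with mean $\langle\mathbf S\rangle/(j+1)$, so $\langle|\boldsymbol\omega-\mathbf v|^2\rangle\le2\varepsilon$. Let $\phi\in[-\pi,\pi]$ be the azimuth of $\boldsymbol\omega$ about $\mathbf n$, measured from $\mathbf v$. Projection on the plane normal to $\mathbf n$ gives $|\boldsymbol\omega-\mathbf v|\ge|\mathbf n\times\mathbf v||\phi|/\pi$.

In the state $\rho^{(n)}$ the azimuth is uniform. Monotonicity of relative entropy and the Gaussian bound on differential entropy therefore give
$$E_n\ge\ln2\pi-\tfrac12\ln\big(2\pi e\langle\phi^2\rangle\big)\ge\frac12\ln\frac{|\mathbf n\times\mathbf v|^2}{\pi e\,\varepsilon}.\tag{20}$$
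This covers (iii). For (iv), either $|\mathbf n\times\mathbf v|^2\ge\frac12$ and (20) applies, or $|\mathbf n\times\mathbf u|^2\ge\frac12$ and (15) applies with $\lambda-\langle S_u\rangle^2\ge j^2$.

*Upper bounds.* Let $\rho_*$ maximise $\langle S_v\rangle$ subject to $\langle S_u^2\rangle\le V$, as in [25]. Averaging with a rotation by $\pi$ about $\mathbf v$ makes its mean spin parallel to $\mathbf v$. Call its contrast $C_*$, so that $C_*\ge C$, and define $\varepsilon_*$ accordingly. Then
$$1-C_*\le\frac3{V+1},\qquad\varepsilon_*\le\frac4{V+1}.\tag{21}$$

The first inequality is trivial for $V<1$. Otherwise let $M$ be the largest number not exceeding $\sqrt V$ for which $j-M$ is an integer. In the $S_u$ basis, take amplitudes proportional to $\cos[\pi k/(2M+2)]$ for $|k|\le M$. All the relevant ladder coefficients satisfy $\ell_k\ge j$, so this trial state has contrast at least $\cos[\pi/(2M+2)]\ge1-\pi^2/(8V)$. The second inequality follows from the first and $N\ge4V$.

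(i) In $\rho_*$ the non-negative integer $j-S_v$ has mean at most $3j/(V+1)$. By (3), $E_v\le L+O(1)$.

(ii) In $\rho_*$ we have $\langle S_n^2\rangle\le\lambda-C_*^2j^2\le2(j+1)^2\varepsilon_*$. By (3) and (21),
$$E_n(\rho_*)\le L+\tfrac12\ln(V+1)+O(1).$$
Mix $\rho_*$, with weight $w=C/C_*$ (zero if $C=0$), with a copy rotated about $\mathbf u$ to point along $\mathbf n$. The mixture satisfies (19). By convexity and (i), its entanglement is at most $L+\frac w2\ln(V+1)+O(1)$. The claim follows from $w-C\le3/(V+1)$.

(iii) If $\varepsilon\le2\varepsilon_*$, then (3) and (21) give $E_u(\rho_*)\le\frac12\ln(1/\varepsilon)+O(1)$. Otherwise, average $\rho_*$ over rotations about $\mathbf u$ by angles uniform in $[-\delta,\delta]$, with $\delta=\sqrt{3\varepsilon}$. The resulting state $\rho$ satisfies (19), because
$$(1-\varepsilon_*)\frac{\sin\delta}\delta\ge(1-\varepsilon/2)^2\ge1-\varepsilon.$$
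It also satisfies $\rho\le(\pi/\delta)\rho^{(u)}$, so $E_u\le\ln(\pi/\delta)$.

(iv) Use the better of the constructions in (i) and (iii). ∎

Case (iv) quantifies the mode-independent entanglement of [15]. The uncertainty relation for $S_u$ and $S_{u\times v}$ gives $8V\varepsilon\ge(1-\varepsilon)^2$, and hence $\varepsilon\ge1/(8V+2)$. The value in (iv) is thus at most
$$\min\{L,\tfrac12\ln(V+1)\}+O(1)\le\tfrac13\ln N+O(1).$$
By (21) this is attained for $V=N^{2/3}/4$ and $C=C_*$. The mode-independent entanglement certified by spin squeezing therefore peaks at $\xi^2\sim N^{-1/3}$, and it returns to $O(1)$ at the Heisenberg limit.

## 5. Tests without the SSR

Now let $\rho$ be any two mode state with finite mean boson number. Let $p_N$ be its total number distribution, $H(N)$ the entropy of that distribution, and $\rho_N$ the normalised $N$ boson block. Let $E_D$ be the ordinary distillable entanglement between $A$ and $B$, defined with no SSR.

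**Theorem 4.** *If $\langle S_x^2\rangle\le V$, then*
$$E_D(\rho)+H(N)\ge\sum_Np_NE_z(\rho_N)\ge\langle\ln(N+1)\rangle-\ln[64(V+1)].\tag{22}$$

For a state obeying the global SSR, the middle term is its relative entropy to the separable states of [3]. Thus $H(N)$ limits how much of the entanglement defined there can fail to be distillable.

*Proof.* A shared random phase shift of both modes needs only local operations and classical communication. It produces $\bar\rho=\bigoplus_Np_N\rho_N$. With $n_b=b^\dagger b$, the hashing inequality gives
$$E_D(\rho)\ge H(n_b)-H(N)-\sum_Np_NH(\rho_N).$$
If $N$ is unbounded, we first truncate both modes locally and then remove the truncation. The entropies converge because the mean number is finite.

Since $H(n_b)\ge H(n_b|N)$, the first inequality in (22) follows from (2). The second follows from (6) and concavity of the logarithm. ∎

This trade-off is tight up to a constant along its whole length. Fix $0<\zeta\le1$, take $V=\zeta^2M/4$, and let the integer $M$ tend to infinity. Put $\gamma=\pi/\lceil\pi/\zeta^2\rceil$.

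Prepare mode $A$ in the squeezed vacuum with $2\langle a^\dagger a\rangle+1=1/\sin\gamma$ and $2\langle a^2\rangle=-\cot\gamma$. Prepare mode $B$ with amplitudes proportional to $\sin\gamma l$ on the Fock states $|M+2l\rangle$, $0<l<\pi/\gamma$. Then $\langle b^2\rangle/M\to\cos\gamma$, and
$$\frac{4\langle S_x^2\rangle}M\to\frac1{\sin\gamma}-\cot\gamma\cos\gamma=\sin\gamma<\zeta^2.$$
As the inequality is strict, the squeezed vacuum may be truncated. In this product state, $N-M$ is non-negative with mean at most $c/\zeta^2$.

Mix this state, with any weight $w\in[0,1]$, with the $M$ boson state from Theorem 3(i). Convexity of the relative entropy bound on $E_D$, together with (3), gives
$$E_D\le(1-w)\ln\zeta^{-2}+O(1),\qquad H(N)\le w\ln\zeta^{-2}+O(1).$$
The right side of (22) tends to $\ln\zeta^{-2}-\ln16$, which proves tightness. The case $w=1$ shows that the term $H(N)$ cannot be removed.

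## 6. Experimental considerations

The bounds use only the number distribution, one second moment and the contrast. They assume that the bosons occupy two modes, but not that the state is pure or Gaussian. Independent zero-mean detection noise raises the measured second moment, so the raw value may be used for $V$.

As an illustration, take a fixed $N=10^5$ and $V=250$, which is 20 dB below the coherent state variance. Then (6) certifies more than 2.6 ebits even when nearly all the atoms occupy one mode. For phase squeezing with $C=0.98$, (7) certifies more than 5.8 ebits. For large $N$, (6) becomes positive at about 12 dB, and (8) covers weaker squeezing.

If $N$ fluctuates, (3) bounds $H(N)$ in terms of the number variance, and (22) applies.

## 7. Conclusions

The spin squeezing test of [3] has a quantitative form. At fixed boson number, squeezing of a transverse component guarantees distillable mode entanglement that grows by one ebit per 3 dB. Theorem 3 gives the least entanglement compatible with a measured variance and contrast, for the three principal orientations and for the least favourable modes. Theorem 4 replaces the SSR assumption by a measurable number entropy. The logarithmic terms in Theorems 3 and 4 are optimal, but we have not determined the best additive constants.
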